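\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{guarantee}[theorem]{Guarantee}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tab}{\hspace*{1.5em}}
\newcommand{\claim}[2]{\par\medskip\noindent{\bf Claim #1:} {\em #2}\par\smallskip\noindent}

\title{Semidefinite Covering and a Chernoff Bound in the Loewner Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study semidefinite covering, the matrix form of weighted set cover. Given $n\times n$ matrices $0\preceq A_i\preceq I$ with costs, the goal is a cheapest multiset of them whose sum dominates $I$. Wigderson and Xiao (2008) gave an $O(\log n)$-approximation algorithm. Recent higher-rank Kadison--Singer theorems yield the ratio $O(\log r)$, with a large constant, for matrices of rank at most $r$.

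We give a randomized polynomial-time algorithm with ratio $\ln\Delta+(1+o(1))\ln\ln\Delta$, where $\Delta$ bounds the trace of each matrix. (The trace is at most the rank.) The ratio $\ln\Delta-O(\ln\ln\Delta)$ is NP-hard already for diagonal matrices, so this determines the approximability of the problem up to an additive $O(\ln\ln\Delta)$.

The algorithm rounds a fractional solution at random and then repairs the result greedily. To bound the cost of the repair we prove that the lower-tail matrix Chernoff bound holds in the Loewner order, with no trace and no factor for the dimension.
\end{abstract}

\section{Problem definitions}

An instance of {\bf semidefinite covering} consists of $m$ {\em items}. Item $i$ has a cost $c_i\ge0$ and a real symmetric $n\times n$ matrix $A_i$ with $0\preceq A_i\preceq I$. Here $\preceq$ is the Loewner order: $X\preceq X'$ means that $X'-X$ is positive semidefinite. The problem is
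\[
\text{minimize } c\cdot y \quad\text{subject to}\quad \sum_i y_iA_i\succeq I,\quad y\in\Z_{\ge0}^m .
\]
We call a feasible $y$ a {\em cover}. A {\em fractional cover} is a vector $x\in\R_{\ge0}^m$ with $\sum_i x_iA_i\succeq I$. Finding a cheapest fractional cover is a semidefinite program. In the version with {\bf demand} $b\ge1$, the right-hand side is $bI$.

Throughout, $r$ is the largest rank of any $A_i$, and
\[
\Delta=\max\{16,\ \max_i\tr A_i\}.
\]
(The $16$ only ensures $\ln\ln\Delta\ge1$.) Note that $\tr A_i\le r\le n$, and that the trace can be far smaller than the rank.

If the matrices are diagonal with entries in $\{0,1\}$, the problem is {\bf weighted set cover} with sets of size at most $\Delta$. If they are diagonal with entries in $[0,1]$, it is a {\bf covering integer program} with column sums at most $\Delta$. With unit costs and general matrices it is {\bf quantum hypergraph covering} \cite{AW02,WX08}.\footnote{A complex Hermitian instance becomes real when each matrix is replaced by its real form of size $2n$. This doubles the traces, which changes our ratio by $O(1)$.}

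A change of basis reduces any target $M$ with $A_i\preceq M$ for all $i$ to the target $I$ on the range of $M$. For example, $A_i$ may be the information matrix of a sensor with $r$ outputs and $M$ the information required. Or $A_i$ may be the Laplacian of a subgraph on $r+1$ vertices and $M$ the Laplacian of a graph to be dominated.

We write $\|X\|$ for the operator norm of a symmetric matrix $X$, and $X_+$ for the matrix obtained by replacing its negative eigenvalues by zero. We use two standard facts about positive definite matrices \cite{Bhatia97}: inversion reverses the Loewner order, and $\big(\tfrac12X+\tfrac12X'\big)^{-1}\preceq\tfrac12X^{-1}+\tfrac12X'^{-1}$. Running times count operations on real numbers and symmetric eigendecompositions, much as in \cite{Kathuria26}; we do not track bit lengths.

\section{Background}

In the 1970s Johnson, Lov\'asz and Chv\'atal showed that the greedy algorithm approximates set cover within $1+\ln\Delta$, however many elements there are \cite{Johnson74,Lovasz75,Chvatal79}. In 2001 Trevisan, building on Feige's reduction, showed that the ratio $\ln\Delta-O(\ln\ln\Delta)$ is NP-hard \cite{Feige98,Trevisan01}.

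In 2016 Chen, Harris and Srinivasan obtained the ratio $(1+o(1))\ln\Delta$ for covering integer programs \cite{CHS16}. In 2019 Chekuri and Quanrud obtained $\ln\Delta+\ln\ln\Delta+O(1)$ by rounding at random and then fixing each violated constraint separately \cite{CQ19}.

For general matrices less is known. In 2002 Ahlswede and Winter introduced quantum hypergraph covering, together with the matrix Chernoff bound \cite{AW02}. In 2008 Wigderson and Xiao derandomized that bound and gave an $O(\log n)$-approximation algorithm for semidefinite covering \cite{WX08}. Tropp later sharpened the bound \cite{Tropp12}. The dependence on $n$ cannot be removed by sampling alone, as the coupon collector shows.

Matrices of rank one have been treated by the barrier method of Batson, Spielman and Srivastava \cite{BSS12} and its regret-minimization form. Allen-Zhu, Li, Singh and Wang rounded fractional solutions with unit costs \cite{ALSW21}. In 2020 Lau and Zhou allowed arbitrary costs and obtained cost $(1+O(\epsilon))\,c\cdot x+O(n\max_ic_i/\epsilon)$ \cite{LZ20}.

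The strongest dimension-free tools come from the solution of the Kadison--Singer problem by Marcus, Spielman and Srivastava \cite{MSS15}. Cohen and Br\"and\'en extended it to summands of small trace \cite{Cohen16,Branden18}. Polynomial-time versions appeared in 2026 \cite{EJ26,JSS26}. Also in 2026, Kathuria showed that positive semidefinite matrices of rank at most $r$ and norm at most $\epsilon$ that sum to $I$ can be signed, in polynomial time, so that the signed sum has norm at most $10^4\sqrt{\epsilon\log 2r}$ \cite{Kathuria26}; see also \cite{SimpleWalk26}. These theorems are two-sided and were not stated for covering. Repeated halving turns them into the ratios $O(\Delta)$ and $O(\log r)$, with constants that grow as the square of the constant in the signing bound. We know of no better ratios, and of no ratio logarithmic in the trace.

This leaves open the matrix analogue of the greedy bound. Is semidefinite covering approximable within $(1+o(1))\ln\Delta$, or at least $(1+o(1))\ln r$, or does noncommutativity make it harder than set cover?

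\section{Results}

We show that it is approximable within $(1+o(1))\ln\Delta$. Define
\[
\alpha(\Delta)=\ln\Delta+\ln\ln\Delta+400\sqrt{\ln\ln\Delta}.
\]
Given any fractional cover $x$, the rounding scheme in Fig.~\ref{fig:round} runs in polynomial time and always returns a cover. The expected cost of the cover is at most $\alpha(\Delta)\,c\cdot x$ (Corollary~\ref{cor:main}). By Trevisan's theorem, this ratio is within an additive $O(\ln\ln\Delta)$ of the best possible unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Its first two terms equal those that Chekuri and Quanrud obtained for diagonal matrices. We have not tried to optimize constants or running time.

For demand $b$, the same scheme has ratio $(\ln\Delta)/b+O\big(\ln(e+(\ln\Delta)/b)\big)$ (Corollary~\ref{cor:demand}).

The scheme also gives a one-sided selection theorem of Kadison--Singer type with the optimal leading constant. If $\sum_iA_i\succeq dI$ and $d\ge\alpha(\Delta)$, then there is a random {\em subset} of the items whose sum always dominates $I$ and which contains each item with probability at most $\alpha(\Delta)/d$ (Corollary~\ref{cor:subset}).

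In outline the scheme is the round-and-fix algorithm of \cite{CQ19}. But the analysis of that algorithm treats one constraint at a time, and for matrices both of its halves need to be replaced.

First, the deficit left by random rounding must be small when measured against a matrix of prices that need not commute with it. The usual matrix Chernoff bound controls only a trace. In Section~\ref{sec:chernoff} we prove the bound in the Loewner order, so that it holds for all price matrices at once.

Second, a deficient eigenvector cannot in general be fixed by a few items, since it may be nearly orthogonal to the range of each of them. In Section~\ref{sec:repair} we give a deterministic greedy algorithm that repairs the whole deficit together. It pays a constant times the price of the deficit, plus a term that does not depend on $\Delta$ or $n$.

Section~\ref{sec:round} combines the two. Neither part uses a Kadison--Singer theorem.

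\section{A Chernoff bound in the Loewner order}\label{sec:chernoff}

We begin with an example. Sample sets independently, so that each element lies in $\mu$ sampled sets on average. Each element is then missed with probability at most $e^{-\mu}$. So, whatever prices the elements have, the missed ones carry at most an $e^{-\mu}$ fraction of the total price in expectation.

Now sample subspaces of $\R^n$ instead, so that the expected sum of their orthogonal projections is $\mu I$. Let $P$ project onto the vectors orthogonal to every sampled subspace. The matrix Chernoff bound gives $\E\tr P\le ne^{-\mu}$. When $n$ is much larger than $e^\mu$, this does not prevent the range of $P$ from always containing one particular, expensive, unit vector $v$. The next theorem, with $\theta\to\infty$, gives $\E|Pv|^2\le e^{-\mu}$ for every unit vector $v$.

\begin{theorem}[Chernoff bound in the Loewner order]\label{thm:chernoff}
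Let $0\preceq A_i\preceq I$ for $i=1,\dots,m$. Let $\xi_1,\dots,\xi_m\in\{0,1\}$ be independent, with $\Pr[\xi_i=1]=p_i$, and let $S=\sum_i\xi_iA_i$. Suppose $\E S\succeq\mu I$. Then for every $\theta>0$,
\[
\E\,e^{-\theta S}\ \preceq\ \exp\big(-(1-e^{-\theta})\mu\big)\,I .
\]
\end{theorem}

Taking traces recovers the bound on $\E\tr e^{-\theta S}$ from \cite{Tropp12}. The method of \cite{Tropp12} can also accommodate a weight $C\succ0$, in the form $\tr\exp(\log C-\theta S)$. We need $\tr(Ce^{-\theta S})$, however, and by the Golden--Thompson inequality this is the larger of the two. Loewner-order moment bounds for Gaussian series go back to Buchholz \cite{Buchholz01}. The dimension-free bounds of Malekian and Ramdas \cite{MR24} concern a different event, that all eigenvalues deviate together. We have not found Theorem~\ref{thm:chernoff} in the literature.

The proof writes the expectation as a squared length in a larger space. It then weights that space exponentially by Fourier degree, in the manner of Combes and Thomas \cite{CT73}, with a weight that changes over time. Later sections use only the statement.

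\begin{proof}
We work in $(\R^2)^{\otimes m}\otimes\R^n$. For a $2\times2$ matrix $K$ and an $n\times n$ matrix $A$, let $K^{(i)}\otimes A$ act as $K$ on the $i$th factor, as $A$ on the last factor, and as the identity on the others. Put $\sigma_i=\sqrt{p_i(1-p_i)}$ and
\[
\pi_i=\begin{pmatrix}p_i&\sigma_i\\ \sigma_i&1-p_i\end{pmatrix},\qquad
Q=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad
\widehat S=\sum_i\pi_i^{(i)}\otimes A_i .
\]
Fix a unit vector $v\in\R^n$, and let $\omega=(1,0)^{\otimes m}\otimes v$.

The matrix $\pi_i$ projects onto $(\sqrt{p_i},\sqrt{1-p_i})$. So the vector $(1,0)$ has squared components $p_i$ and $1-p_i$ along the eigenvectors of $\pi_i$ with eigenvalues $1$ and $0$. In the product of these eigenbases, $\widehat S$ is block diagonal, with one block $\sum_i\xi_iA_i$ for each $\xi\in\{0,1\}^m$. The part of $\omega$ in that block is $\pm\sqrt{\Pr[\xi]}\,v$. Hence
\begin{equation}\label{eq:length}
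\ip{v}{\E e^{-\theta S}v}=\big|e^{-\theta\widehat S/2}\omega\big|^2 .
\end{equation}

Fix $\lambda\in(0,1)$. Define the following functions of $u\in[0,\theta/2]$:
\[
a=\lambda e^{-u},\qquad \bar a=\lambda e^{u-\theta},\qquad \gamma=a+\bar a,\qquad
w=\sqrt{\frac{1-\bar a}{1-a}},\qquad h=w+\frac1w,
\]
\[
q=-\frac{2w'}{w}=\frac{a}{1-a}+\frac{\bar a}{1-\bar a}.
\]
Then $0<\gamma<2$, $q>0$ and $h\ge2$. Also $2+q=\frac{2-\gamma}{(1-a)(1-\bar a)}$ and $h^2=\frac{(2-\gamma)^2}{(1-a)(1-\bar a)}$, so
\begin{equation}\label{eq:h}
h^2=(2-\gamma)(2+q).
\end{equation}
Let
\[
\phi(u)=\big(\diag(1,w(u))^{\otimes m}\otimes I\big)\,e^{-u\widehat S}\omega .
\]
We have $\phi(0)=\omega$. Since $w(\theta/2)=1$, the quantity in \eqref{eq:length} is $|\phi(\theta/2)|^2$.

Conjugating $\pi_i$ by $\diag(1,w)$ multiplies its two off-diagonal entries by $1/w$ and $w$. Adding the transpose of the result to it gives
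\[
L_i=\begin{pmatrix}2p_i&h\sigma_i\\h\sigma_i&2-2p_i\end{pmatrix}.
\]
Differentiating, and then using $q>0$ and $A_i\preceq I$,
\[
\frac{d}{du}|\phi|^2
=-\sum_i\big\langle\phi,\big(qQ^{(i)}\otimes I+L_i^{(i)}\otimes A_i\big)\phi\big\rangle
\le-\sum_i\big\langle\phi,\big((L_i+qQ)^{(i)}\otimes A_i\big)\phi\big\rangle .
\]

We claim that $L_i+qQ\succeq\gamma p_iI$. This is clear if $p_i=0$. Otherwise the difference
\[
\begin{pmatrix}(2-\gamma)p_i&h\sigma_i\\h\sigma_i&2+q-(2+\gamma)p_i\end{pmatrix}
\]
has a positive first entry, and by \eqref{eq:h} its determinant is
\[
h^2p_i-(4-\gamma^2)p_i^2-h^2p_i(1-p_i)=p_i^2\,(h^2-4+\gamma^2)\ge0 .
\]
This proves the claim.

As each $A_i\succeq0$ and $\sum_ip_iA_i\succeq\mu I$, we get $\frac{d}{du}|\phi|^2\le-\gamma\mu|\phi|^2$. Since $\int_0^{\theta/2}\gamma\,du=\lambda(1-e^{-\theta})$, it follows that $|\phi(\theta/2)|^2\le\exp(-\lambda(1-e^{-\theta})\mu)$. Now let $\lambda\to1$.
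\end{proof}

For every real $z$ we have $\max\{z,0\}\le e^{\theta z}/(e\theta)$. Applying this to the eigenvalues of $sI-S$ gives the form we use.

\begin{corollary}\label{cor:deficit}
Under the hypotheses of Theorem~\ref{thm:chernoff}, for all real $s$ and all $\theta>0$,
\[
\E\,(sI-S)_+\ \preceq\ \frac1{e\theta}\exp\big(\theta s-(1-e^{-\theta})\mu\big)\,I .
\]
\end{corollary}

\section{Greedy algorithm for repairing a deficit}\label{sec:repair}

Fix a fractional cover $x$ and let $k=c\cdot x$. Discard the items with $x_i=0$. We assume that $k>0$; the case $k=0$ is handled in Section~\ref{sec:round}. We also assume that
\begin{equation}\label{eq:iso}
\sum_ix_iA_i=I .
\end{equation}
To arrange this, let $M=\sum_ix_iA_i\succeq I$ and replace each $A_i$ by $M^{-1/2}A_iM^{-1/2}$. Norms and traces do not increase, and we keep the original value of $\Delta$. If the new matrices satisfy $\sum_iy_iA_i\succeq bI$, then the old ones satisfy $\sum_iy_iA_i\succeq bM\succeq bI$.

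For set cover, the natural price of an element is the average cost of the sets containing it. These prices form the diagonal matrix $\sum_ix_ic_iA_i$. For general matrices, adding an item can move a deficit from a cheap direction to an expensive one, so we use somewhat higher prices.

\begin{lemma}[Price matrix]\label{lem:price}
In polynomial time one can compute a symmetric matrix $C$ such that
\[
C\succeq16\sum_ix_ic_iA_i+\frac kn I,\qquad
\sum_ix_iA_iCA_i\preceq2C,\qquad
\tr C\le34\Delta k .
\]
\end{lemma}

\begin{proof}
Let $C_0=16\sum_ix_ic_iA_i+(k/n)I$, so that $\tr C_0\le17\Delta k$. The linear map $\mathcal T(X)=\sum_ix_iA_iXA_i$ preserves positive semidefiniteness. For $X\succeq0$, using $A_i^2\preceq A_i$ and \eqref{eq:iso}, we have $\tr\mathcal T(X)=\sum_ix_i\tr(A_i^2X)\le\tr X$. Thus $\mathcal T$ does not increase the trace norm of a symmetric matrix. So the linear system $C=C_0+\frac12\mathcal T(C)$ has the unique symmetric solution $C=\sum_{j\ge0}2^{-j}\mathcal T^j(C_0)$. This solution satisfies $C\succeq C_0$, $\mathcal T(C)\preceq2C$ and $\tr C\le2\tr C_0$.
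\end{proof}

The algorithm is given a {\em deficit} $G\succeq0$, and introduces it a little at a time. It keeps a matrix $Y\succeq0$ such that $(I+Y)^{-1}$ is a lower bound on the current slack, and it uses $\tr(CY)$ as a potential. This is a lower barrier in the sense of \cite{BSS12}, except that slack beyond $I$ is thrown away. As a result, directions without a deficit add nothing to the potential. (An ordinary barrier would start at $\tr C$, which can be of order $\Delta k$.)

The next lemma shows how to update $Y$ when the slack grows. Its first part adapts the Joseph form of the Kalman covariance update \cite{BJ68}.

\begin{lemma}[Update]\label{lem:update}
Let $Y\succeq0$, $W=I+Y$ and $0\preceq B\preceq\frac12I$. Define
\[
Y[B]=(I-WB)\,Y\,(I-BW)+YBY,\qquad H=CY+YC+YCY .
\]
Then $Y[B]\succeq0$, and
\begin{gather}
(I+Y[B])^{-1}\preceq W^{-1}+2B,\label{eq:valid}\\
\tr(C\,Y[B])=\tr(CY)-\tr(BH)+\tr(CWBYBW).\label{eq:expand}
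\end{gather}
\end{lemma}

\begin{proof}
Both terms of $Y[B]$ are positive semidefinite. Multiplying out with $W=I+Y$ gives
\[
Y[B]=Y-(BY+YB+YBY)+WBYBW,
\]
and \eqref{eq:expand} follows.

Let $P=W^{-1}+2B$ and $J=(I-WB)W(I-BW)+\frac12WBW$. For any vectors $v$ and $v'$, the Cauchy--Schwarz inequality gives
\[
\ip v{v'}=\ip{W^{1/2}(I-BW)v}{W^{-1/2}v'}+\ip{(B/2)^{1/2}Wv}{(2B)^{1/2}v'}
\le\ip v{Jv}^{1/2}\ip{v'}{Pv'}^{1/2}.
\]
Taking $v'=P^{-1}v$ shows that $P^{-1}\preceq J$. Since $B^2\preceq\frac12B$,
\begin{align*}
J&=(I-WB)Y(I-BW)+I-WB-BW+W\big(B^2+\tfrac12B\big)W\\
&\preceq(I-WB)Y(I-BW)+I-WB-BW+WBW\\
&=I+Y[B]-B .
\end{align*}
So $P^{-1}\preceq I+Y[B]$. Inverting gives \eqref{eq:valid}.
\end{proof}

\begin{figure}[t]
\centering
\fbox{\parbox{0.93\textwidth}{\setlength{\baselineskip}{15pt}
{\bf input:} {\em $g\ge1$, a matrix $G$ with $0\preceq G\preceq gI$, and a set $F_0$ of items.}\\
{\bf output:} {\em a set $F\supseteq F_0$ and weights $z\ge0$, supported on $F$, with $\sum_iz_iA_i\succeq G-I$.}\\[4pt]
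1. Let $R=202\,n\Delta g$, \ $T=\lceil gR^5\rceil$, \ $\epsilon=g/T$. Set $F\leftarrow F_0$, \ $z\leftarrow0$, \ $Y\leftarrow0$.\\
2. Repeat $T$ times:\\
3. \tab While some $i\notin F$ has $\tr(C\,Y[\eta_iA_i])+c_i\le\tr(CY)$, where $\eta_i=\dfrac1{8+8\tr(A_iY)}$:\\
4. \tab\tab Add $i$ to $F$. Set $z_i\leftarrow2\eta_i$ and $Y\leftarrow Y[\eta_iA_i]$.\\
5. \tab Let $D=\sum_{i\in F}x_iA_i$. For each $i\in F$, increase $z_i$ by $16\epsilon x_i$.\\
6. \tab Let $Y^+=Y[16\epsilon D]$ and $Y^-=Y+\frac4T(I+Y)G(I+Y)$. Set $Y\leftarrow\frac12(Y^++Y^-)$.\\
7. Return $F$ and $z$.}}
\caption{The greedy repair algorithm. The matrix $C$ is from Lemma~\ref{lem:price} and $Y[\cdot]$ is from Lemma~\ref{lem:update}.}
\label{fig:repair}
\end{figure}

The algorithm is in Fig.~\ref{fig:repair}. The set $F$ holds the items already paid for. An item is bought when it lowers the potential by at least its cost. From then on it supplies a small amount of coverage in every round. We analyze the purchase rule by averaging it against $x$, as Young does for greedy covering algorithms \cite{Young00}.

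\begin{guarantee}\label{g:repair}
The algorithm in Fig.~\ref{fig:repair} runs in time polynomial in $m$, $n$ and $g$. Its output satisfies:
\begin{enumerate}
\item[(a)] $\sum_iz_iA_i\succeq G-I$;
\item[(b)] $z_i\le16gx_i$ for $i\in F_0$, \ $z_i\le\frac14+16gx_i$ for $i\in F\setminus F_0$, \ and $z_i=0$ for $i\notin F$;
\item[(c)] $\sum_{i\in F\setminus F_0}c_i\le4\tr(CG)+65gk$.
\end{enumerate}
\end{guarantee}

\begin{proof}
Line 4 runs at most once for each item, and $T$ is polynomial in $n$ and $g$. This gives the running time. Part (b) holds because $2\eta_i\le\frac14$ and $T\epsilon=g$.

We show by induction that, after $j$ rounds, $Y\succeq0$ and
\begin{align}
(I+Y)^{-1}&\preceq I-\frac jTG+\sum_iz_iA_i,\label{eq:inv1}\\
\sum_{i\in F\setminus F_0}c_i+\tr(CY)&\le\frac jT\big(4\tr(CG)+65gk\big).\label{eq:inv2}
\end{align}
For $j=T$ these give (a) and (c). They hold for $j=0$. Line 4 preserves \eqref{eq:inv1} by \eqref{eq:valid}, and preserves \eqref{eq:inv2} by the test in line 3. It remains to show that lines 5 and 6 advance $j$ by one.

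Consider the state at line 5, and let $W$ and $H$ be as in Lemma~\ref{lem:update}. Note that
\[
\tr H=2\tr(CY)+\tr(YCY),
\]
and that both terms are nonnegative. By Lemma~\ref{lem:price}, the right side of \eqref{eq:inv2} is at most $201\Delta gk$, and $\tr(CY)\ge(k/n)\|Y\|$. So $\|W\|\le R$. Since $\epsilon\le R^{-5}$ and $\tr C\le34\Delta k$, we have
\begin{equation}\label{eq:small}
16\epsilon\le\tfrac12,\qquad2\epsilon R\le\tfrac12,\qquad128\,\epsilon R^3\tr C\le k .
\end{equation}
We also use the following, valid for every $X\succeq0$:
\begin{equation}\label{eq:split}
WXW\preceq WXW+(I-Y)X(I-Y)=2X+2YXY .
\end{equation}

\claim{1}{$\tr(DH)\ge\frac12\tr H-8k$.}
Fix $i\notin F$ and let $\beta_i=\tr(A_iY)$. Since $\|A_i^{1/2}YA_i^{1/2}\|\le\beta_i$, we have $A_iYA_i\preceq\beta_iA_i$. By \eqref{eq:split} with $X=A_iYA_i$, the last term of \eqref{eq:expand} for $B=\eta_iA_i$ is at most
\[
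2\eta_i^2\big(\tr(A_iCA_iY)+\beta_i\tr(A_iYCY)\big)\le\frac{\eta_i}4\big(\tr(A_iCA_iY)+\tr(A_iYCY)\big).
\]
Item $i$ fails the test in line 3. Substituting \eqref{eq:expand} into the failed test and dividing by $\eta_i$,
\[
\tr(A_iH)\le\tfrac14\tr(A_iCA_iY)+\tfrac14\tr(A_iYCY)+8c_i+8c_i\tr(A_iY).
\]
Multiply by $x_i$ and sum over $i\notin F$. The terms on the right are nonnegative, so on that side we may sum over all $i$. By \eqref{eq:iso} and Lemma~\ref{lem:price},
\[
\tr\big((I-D)H\big)\le\tfrac12\tr(CY)+\tfrac14\tr(YCY)+8k+\tfrac12\tr(CY)\le\tfrac12\tr H+8k .
\]
This proves the claim.

\claim{2}{Lines 5 and 6 keep $Y\succeq0$ and establish \eqref{eq:inv1} for $j+1$.}
By \eqref{eq:iso} and \eqref{eq:small}, $0\preceq16\epsilon D\preceq\frac12I$. So Lemma~\ref{lem:update} applies, giving $Y^+\succeq0$ and
\[
(I+Y^+)^{-1}\preceq W^{-1}+32\epsilon D .
\]
Clearly $Y^-\succeq0$. Let $X=\frac2TW^{1/2}GW^{1/2}$. Then $0\preceq X\preceq2\epsilon R\,I\preceq\frac12I$, so $(I+2X)^{-1}\preceq I-X$. As $I+Y^-=W^{1/2}(I+2X)W^{1/2}$, this gives
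\[
(I+Y^-)^{-1}\preceq W^{-1}-\tfrac2TG .
\]
By convexity of the inverse,
\[
\big(I+\tfrac12(Y^++Y^-)\big)^{-1}\preceq W^{-1}+16\epsilon D-\tfrac1TG .
\]
Line 5 increases $\sum_iz_iA_i$ by exactly $16\epsilon D$, so the claim follows.

\claim{3}{Line 6 increases $\tr(CY)$ by at most $\frac1T\big(4\tr(CG)+65gk\big)$.}
We have $\|WDYDW\|\le R^3$. So \eqref{eq:expand}, Claim 1 and \eqref{eq:small} give
\[
\tr(CY^+)-\tr(CY)\le-16\epsilon\tr(DH)+256\epsilon^2R^3\tr C\le-8\epsilon\tr H+130\epsilon k .
\]
By \eqref{eq:split} with $X=G$, and since $G\preceq gI$,
\[
\tr(CY^-)-\tr(CY)\le\frac8T\tr(CG)+8\epsilon\tr(YCY)\le\frac8T\tr(CG)+8\epsilon\tr H .
\]
The average of the two bounds is $\frac4T\tr(CG)+65\epsilon k$, and $\epsilon=g/T$. This proves the claim.

\medskip
Claim 3 establishes \eqref{eq:inv2} for $j+1$, which completes the induction.
\end{proof}

\section{Randomized rounding for semidefinite covering}\label{sec:round}

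The rounding scheme is in Fig.~\ref{fig:round}. It scales $x$ by a factor $t$ and rounds the coordinates independently. It then sets aside a small fraction $\zeta$ of each sampled item, so that the repair algorithm can treat those items as paid for. The repair algorithm leaves an additive error, so the scheme aims a margin $\delta$ above the demand.

\begin{figure}[t]
\centering
\fbox{\parbox{0.93\textwidth}{\setlength{\baselineskip}{15pt}
{\bf input:} {\em a fractional cover $x$, a demand $b\ge1$, and parameters $0<\delta\le1$, \ $t\ge64(b+\delta)$.}\\
{\bf output:} {\em an integer vector $y$ with $\sum_iy_iA_i\succeq bI$.}\\[4pt]
1. If $c\cdot x=0$, return $\lceil tx\rceil$. Otherwise normalize as in \eqref{eq:iso} and compute $C$.\\
2. Independently for each $i$, choose $y^0_i\in\{\lfloor tx_i\rfloor,\lceil tx_i\rceil\}$ with mean $tx_i$.\\
3. Let $S=\sum_iy^0_iA_i$, \ $\zeta=32(b+\delta)/t$, \ and $G=\frac1\delta\big((b+\delta)I-(1-\zeta)S\big)_+$.\\
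4. Run the repair algorithm on $g=(b+\delta)/\delta$, \ $G$, and $F_0=\{i:y^0_i\ge1\}$, obtaining $F$.\\
5. Return $y$, where $y_i=1$ for $i\in F\setminus F_0$ and $y_i=y^0_i$ for all other $i$.}}
\caption{The rounding scheme for semidefinite covering.}
\label{fig:round}
\end{figure}

\begin{guarantee}\label{g:round}
The output $y$ of the scheme in Fig.~\ref{fig:round} always satisfies $\sum_iy_iA_i\succeq bI$ and $y_i\in\{\lfloor tx_i\rfloor,\lceil tx_i\rceil\}$ for all $i$. Let $s=(b+\delta)/(1-\zeta)$. For every $\theta>0$,
\begin{equation}\label{eq:cost}
\E[c\cdot y]\le\Big(t+\frac{65(b+\delta)}\delta+\frac{51}{\theta\delta}\exp\big(\ln\Delta+\theta s-t+te^{-\theta}\big)\Big)\,c\cdot x .
\end{equation}
The running time is polynomial in $m$, $n$ and $b/\delta$.
\end{guarantee}

\begin{proof}
If $c\cdot x=0$, then $\lceil tx\rceil$ has cost zero and meets the demand because $t\ge b$. So assume $k=c\cdot x>0$. Note that $\zeta\le\frac12$. Since $S\succeq0$ we have $0\preceq G\preceq gI$, so Guarantee~\ref{g:repair} applies and gives the running time. Let $z$ be the weights it provides. We check that
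\begin{equation}\label{eq:dom}
y_i\ge(1-\zeta)y_i^0+\delta z_i\quad\text{for all }i .
\end{equation}
\begin{itemize}
\item If $i\in F_0$, then $y^0_i\ge\max\{1,\lfloor tx_i\rfloor\}\ge tx_i/2$. So $\delta z_i\le16(b+\delta)x_i\le\zeta y_i^0$.
\item If $i\in F\setminus F_0$, then $y_i^0=0$, so $0<tx_i<1$ and $y_i=1=\lceil tx_i\rceil$. Moreover $\delta z_i\le\frac14+16(b+\delta)/t\le1$.
\item If $i\notin F$, then $y_i=y_i^0=z_i=0$.
\end{itemize}
This proves \eqref{eq:dom}, and also that $y$ is a rounding of $tx$. By \eqref{eq:dom} and Guarantee~\ref{g:repair}(a),
\[
\sum_iy_iA_i\succeq(1-\zeta)S+\delta G-\delta I\succeq(b+\delta)I-\delta I=bI .
\]

It remains to bound the cost. Each $y_i^0$ is a sum of independent variables in $\{0,1\}$, of which $\lfloor tx_i\rfloor$ equal $1$ with certainty. So Corollary~\ref{cor:deficit} applies to $S$, with $\mu=t$. Since $G=\frac{1-\zeta}\delta(sI-S)_+$,
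\[
\E G\preceq\frac1{e\theta\delta}\exp\big(\theta s-t+te^{-\theta}\big)\,I .
\]
The matrix $C$ is not random, $C\succeq0$, and $\tr C\le34\Delta k$. Hence
\[
4\,\E\tr(CG)\le\frac{136}{e\theta\delta}\,\Delta\exp\big(\theta s-t+te^{-\theta}\big)\,k .
\]
Finally $\E[c\cdot y^0]=tk$ and $136/e<51$, so \eqref{eq:cost} follows from Guarantee~\ref{g:repair}(c).
\end{proof}

\begin{corollary}\label{cor:main}
Given a fractional cover $x$, one can find in randomized polynomial time a cover $y$ with $y_i\le\lceil\alpha(\Delta)x_i\rceil$ for all $i$ and $\E[c\cdot y]\le(\alpha(\Delta)-1)\,c\cdot x$. Consequently, semidefinite covering has integrality gap at most $\alpha(\Delta)$ and a randomized polynomial-time $\alpha(\Delta)$-approximation algorithm.
\end{corollary}

\begin{proof}
Let $\ell=\ln\ln\Delta\ge1$. Apply Guarantee~\ref{g:round} with
\[
b=1,\qquad\delta=\frac1{\sqrt\ell},\qquad\theta=\ell,\qquad t=\ln\Delta+\ell+256\sqrt\ell .
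\]
Then $64(b+\delta)\le t\le\alpha(\Delta)$ and $\zeta\le64/t\le\delta/4$. So
\[
s\le(1+\delta)(1+2\zeta)\le1+\delta+4\zeta\le1+2\delta,
\]
and $\theta s\le\ell+2\sqrt\ell$. Also
\[
te^{-\theta}=1+\ell e^{-\ell}+256\sqrt\ell\,e^{-\ell}\le2+95\sqrt\ell .
\]
Thus the exponent in \eqref{eq:cost} is at most $2+(2-256+95)\sqrt\ell\le-157$. As $\theta\delta\ge1$, the last of the three terms in \eqref{eq:cost} is at most $1$. The middle term is $65(\sqrt\ell+1)\le130\sqrt\ell$. The three terms sum to at most $\ln\Delta+\ell+387\sqrt\ell\le\alpha(\Delta)-1$.

For the approximation algorithm, first solve the semidefinite relaxation to within a factor $1+1/\alpha(\Delta)$, and then round.
\end{proof}

In the next corollary, the fractional solution for demand $b$ is $bx$, so the approximation ratio is the displayed factor divided by $b$.

\begin{corollary}\label{cor:demand}
Given a fractional cover $x$ and $b\ge1$, one can find in randomized time polynomial in $m$, $n$ and $b$ a vector $y\in\Z^m_{\ge0}$ with $\sum_iy_iA_i\succeq bI$ and
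\[
\E[c\cdot y]\le\Big(\ln\Delta+260\,b\ln\Big(e+\frac{\ln\Delta}b\Big)\Big)\,c\cdot x .
\]
\end{corollary}

\begin{proof}
Take $\delta=1$, \ $\theta=\ln(e+(\ln\Delta)/b)\ge1$, and $t=\ln\Delta+128b\theta\ge64(b+1)$. Then $s\le4b$ and $te^{-\theta}\le b+48b\theta$. So the exponent in \eqref{eq:cost} is at most $-75b\theta$, and the three terms sum to at most $t+130b+1\le\ln\Delta+260b\theta$.
\end{proof}

\begin{corollary}\label{cor:subset}
Suppose $\sum_iA_i\succeq dI$ with $d\ge\alpha(\Delta)$. Then there is a random set $U\subseteq\{1,\dots,m\}$ such that $\sum_{i\in U}A_i\succeq I$ always, and $\Pr[i\in U]\le\alpha(\Delta)/d$ for every $i$.
\end{corollary}

\begin{proof}
Apply Corollary~\ref{cor:main} with $x_i=1/d$ for all $i$. The cover it returns has entries in $\{0,1\}$. So for every probability vector $c$, some set $U$ with $\sum_{i\in U}A_i\succeq I$ has $\sum_{i\in U}c_i\le\alpha(\Delta)/d$. The minimax theorem gives the required distribution.
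\end{proof}

The leading constant in Corollary~\ref{cor:subset}, and in the integrality gap, is optimal without any complexity assumption. Take one diagonal matrix for each closed neighborhood in a $(\Delta-1)$-regular graph on $n$ vertices. These matrices have trace $\Delta$ and sum to $\Delta I$, and covers correspond to dominating sets. In a large random regular graph, every dominating set has size at least $(1-o(1))\,n(\ln\Delta)/\Delta$ as $\Delta\to\infty$ \cite{AlonWormald10}.

\section{Further directions}

Is there a deterministic algorithm with ratio $(1+o(1))\ln\Delta$? Our repair step is deterministic, but the proof of Theorem~\ref{thm:chernoff} does not suggest a pessimistic estimator that can be computed efficiently.

Corollary~\ref{cor:subset} packs covers fractionally. If $\sum_iA_i\succeq dI$, can the items be {\em partitioned} into $(1-o(1))\,d/\ln\Delta$ covers? This would give the sharp constant in a one-sided form of the higher-rank Kadison--Singer theorem.

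For demands $b\gg\ln\Delta$, Corollary~\ref{cor:demand} gives a constant ratio. Can the method reach $1+O(\sqrt{(\ln\Delta)/b})$, as is known for diagonal matrices \cite{CHS16}? And does Theorem~\ref{thm:chernoff} hold, with the same constant, for arbitrary independent summands between $0$ and $I$?

\end{document}
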